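\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rs}{{}^{\ast}\mathbb{R}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an},\exp}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
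\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rkan}{\operatorname{rk}_{\mathrm{an}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the realisation of ordered groups by regular growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which ordered groups consist of germs at infinity of functions definable in an o-minimal field. Over the real numbers, we show that a countable group of analytic germs is conjugate to a group of o-minimal germs if and only if none of its non-trivial elements has arbitrarily large fixed points. Over arbitrary real closed fields, we show that every linearly ordered group occurs, already in an exponentially bounded structure. Both results rest on a rank inequality for the jets of slowly growing functions.
\end{abstract}

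\maketitle

\section*{Introduction}

Which ordered groups are made of regular growth rates? What does the regularity of a family of functions impose on the way they compose?

Let $\cM$ be an o-minimal structure. Under composition, the germs at $+\infty$ of definable functions that tend to $+\infty$ form a group $\cG_{\cM}$, which eventual comparison orders linearly. Bagayoko \cite{Bag} began the search for the laws that such groups obey. He introduced the class of \emph{growth order groups}, whose central axiom says that positive elements satisfy
\begin{equation}\label{eq-growth}
  f\circ g>g\circ f\qquad\text{whenever $f$ lies above the centraliser of $g$.}
\end{equation}
He showed that non-trivial elements of these groups have Abelian centralisers, and that $\cG_{\cR}$ is a growth order group for every o-minimal expansion $\cR$ of the real field which is \emph{levelled} in the sense of Marker and Miller \cite{MM}. This means that for each $f\in\cG_{\cR}$ there is an $l\in\Z$ such that
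\begin{equation}\label{eq-levelled}
  |\log^{[k]}\circ f-\log^{[k]}\circ\exp^{[l]}|\leq 1\qquad\text{for all large $k$},
\end{equation}
where brackets denote iterates. Not every $\cR$ is levelled, since Chernikov, Kaplan and Padgett \cite{CKP} have recently proved that an analytic Abel function of $\exp$ generates an o-minimal structure.

In the absence of a field there are no laws at all. As noted in \cite{Bag}, the Cayley theorem of Baizhanov, Baldwin and Verbovskiy \cite{BBV} realises any ordered group as the group of germs of an o-minimal structure consisting only of an ordering and of unary functions. A field changes the picture considerably. Definable germs then have derivatives, and every algebraic combination of derivatives and composites is eventually monotonic. One expects this to leave strong traces on the group. We show that it does not.

Consider first the real numbers. Let $\cD^{\omega}$ be the group of germs at $+\infty$ of real analytic functions that have positive derivative and tend to $+\infty$. Call a subgroup \emph{non-oscillating} if no element other than the identity has arbitrarily large fixed points. This is the weakest form of regularity one can ask for, as it only says that any two elements can be compared. It is the only obstruction to o-minimality.

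\begin{maintheorem}\label{th-real}
For a countable subgroup $\Gamma$ of $\cD^{\omega}$, the following are equivalent.
\begin{enumerate}[\upshape a)]
\item $\Gamma$ is non-oscillating.
\item There are a $B\in\cD^{\omega}$ and an o-minimal expansion $\cR$ of the real field such that $B^{\inv}\circ\Gamma\circ B\subseteq\cG_{\cR}$.
\end{enumerate}
\end{maintheorem}

Nothing is assumed about the growth of the elements of $\Gamma$, about their distance to the identity, about their derivatives, or about the relations between them. In particular, they need not lie in any Hardy field. Countability can be weakened to a boundedness condition (Theorem~\ref{th-bounded}). As a result, the whole group of a bounded analytic Hardy field with composition and inversion embeds in some $\cG_{\cR}$ (Corollary~\ref{cor-Hardy}). The criterion is dynamical and concerns analytic germs: we do not give an algebraic description of the subgroups of the groups $\cG_{\cR}$.

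Non-oscillation already implies \eqref{eq-growth} and the commutativity of centralisers, by an argument which uses that $\R$ is Archimedean (Proposition~\ref{prop-laws}). Our second result shows that this use is essential, and that the Cayley theorem holds for fields.

\begin{maintheorem}\label{th-Cayley}
Every ordered group embeds in $\cG_{\cM}$ for some exponentially bounded o-minimal expansion $\cM$ of a real closed field. Hence a universal sentence holds in the groups of germs of all o-minimal fields if and only if it holds in all ordered groups.
\end{maintheorem}

In fact, the group $\Z$ of levels in \eqref{eq-levelled} can be replaced with any ordered group that has a cofinal cyclic subgroup.

\begin{maintheorem}\label{th-levels}
Let $\Gamma$ be an ordered group with an element $\sigma>1$ whose powers are cofinal. There are an o-minimal expansion $\cM$ of an elementary extension of $\Rae$ and an embedding $g\mapsto t_g$ of $\Gamma$ into $\cG_{\cM}$, with $t_{\sigma}=\exp$, such that for each $f\in\cG_{\cM}$ there is a unique $g\in\Gamma$ with
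\[ |\log^{[k]}\circ f-\log^{[k]}\circ t_g|\leq 1\qquad\text{for all large $k$}. \]
The map $f\mapsto g$ is a non-decreasing group morphism.
\end{maintheorem}

Hrushovski and Peterzil \cite{HP}, using a structure of Lipshitz and Robinson \cite{LR}, found a sentence that holds in all o-minimal expansions of the real field and fails in some o-minimal field. Theorem~\ref{th-Cayley} shows that for composition of germs, no universal law transfers beyond those of ordered groups.

Section~\ref{sec-prelim} fixes notation and states the results that we quote. In Section~\ref{sec-flat} we study a class of very slow germs, called \emph{flat}. Section~\ref{sec-rank} contains our main tool, Theorem~\ref{th-rank}. It says that the jets of flat germs at infinite points are independent over $\Rae$, with a precise margin, as long as a single germ is used at each scale. The idea of recovering iterated logarithms from a jet through Hermite interpolation comes from \cite{CKP}, where it is applied to one Abel function. So does the passage to o-minimality through theorems of Lion and Wilkie.

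In Section~\ref{sec-real} we prove Theorem~\ref{th-real}. The point is to rewrite any finite set of evaluations of the conjugated group so that it uses one flat germ per scale. The irregularities of $\Gamma$ are absorbed into those germs. In Section~\ref{sec-levels} we prove Theorems~\ref{th-Cayley} and~\ref{th-levels}. We build a real o-minimal structure in which distinct scales are independent, in the spirit of Tyne's inequality \cite{Tyne}, and in which a definable flow acts transitively on each level. We then let $\Gamma$ permute the levels of an elementary extension. That last step is modelled on the way Ressayre \cite{Res} and van den Dries, Macintyre and Marker \cite{DMM} pass from the restricted exponential to the global one.

\section{Germs, levels and o-minimality}\label{sec-prelim}

\subsection{Ordered groups of germs}

Orderings on groups are linear and invariant on both sides. Germs are taken at $+\infty$, and an inequality between germs is one that holds eventually. We write $x$ for the identity germ, $f^{\inv}$ for the inverse of $f$, $f^{[k]}$ for its $k$-th iterate, and $\ell_k:=\log^{[k]}$. Let $\cD$ be the group of germs of $C^{\infty}$ functions on half-lines that have positive derivative and tend to $+\infty$. The following orbit argument is classical.

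\begin{proposition}\label{prop-laws}
Let $\Gamma$ be a group of germs of increasing, continuous and unbounded real functions which is linearly ordered by eventual comparison. If $f,g>x$ in $\Gamma$ and $f\circ g\leq g\circ f$, then $f\leq g^{[n]}$ for some $n\in\N$. Hence $\Gamma$ satisfies \eqref{eq-growth}, and the centraliser of each non-trivial element is Archimedean and Abelian.
\end{proposition}

\begin{proof}
Pick $a\in\R$ such that the hypotheses hold on $[a,+\infty)$. The sequence $a_k:=g^{[k]}(a)$ tends to $+\infty$, so $f(a)\leq a_n$ for some $n$. By induction $f(a_k)\leq a_{k+n}$. For $t\in[a_k,a_{k+1}]$ we get $f(t)\leq a_{k+n+1}\leq g^{[n+1]}(t)$. This proves the first assertion and \eqref{eq-growth}. It follows that each of two commuting positive elements is bounded by a power of the other. So centralisers are Archimedean, whence Abelian by H\"older's theorem.
\end{proof}

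\begin{corollary}\label{cor-halving}
If such a group $\Gamma$ is not cyclic, then for each $g>x$ in $\Gamma$ there is an $h>x$ in $\Gamma$ with $h\circ h\leq g$.
\end{corollary}

\begin{proof}
A least positive element would be central, so $\Gamma$ would be Archimedean and therefore cyclic. Thus $g=h_1\circ h_2$ for some $h_1,h_2>x$, and we take $h:=\min(h_1,h_2)$.
\end{proof}

\subsection{Levels and orbits}

Let $a,b$ be positive infinite elements of an elementary extension of the real exponential field. We write $a\approx b$ if $|\ell_k(a)-\ell_k(b)|\leq1$ for some $k\in\N$. The difference is then infinitesimal for all larger $k$. So $\approx$ is an equivalence relation with convex classes, which we call \emph{levels}. Elements at finite distance lie in the same level. The exponential permutes the levels and moves each of them upward. The \emph{orbit} of $a$ is the union of the levels of the $\exp^{[j]}(a)$ for $j\in\Z$.

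Let $v$ be the valuation whose ring consists of the finite elements.

\begin{lemma}\label{lem-values}
Elements of pairwise distinct levels have $\Q$-linearly independent values.
\end{lemma}

\begin{proof}
If $v(a)$ and $v(b)$ lie in the same Archimedean class, then $\ell_2(a)-\ell_2(b)$ is finite, so $a\approx b$.
\end{proof}

Throughout, $\Rs$ is an arbitrary proper elementary extension of $\R$ equipped with all its relations, and $\PP$ is its set of positive infinite elements. Each real germ induces a function on $\PP$.

\subsection{Quoted results}

An \emph{an-subfield} is an elementary substructure of $\Rs$ containing $\R$, for the language of $\Ran$. An \emph{exp-subfield} is one for the language of $\Rae$. We write $\rkan$ and $\rk$ for the ranks over $\R$ given by definable closure in these two o-minimal theories.

\begin{fact}[\cite{DMM}; see also \cite{W96,vdD97} for b)]\label{fact-DMM}\leavevmode
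\begin{enumerate}[\upshape a)]
\item An an-subfield that is closed under $\exp$ and $\log$ is an exp-subfield.
\item Each an-subfield $F$ satisfies $\dim_{\Q}v(F^{\times})\leq\rkan F$.
\end{enumerate}
\end{fact}

By a \emph{family} we mean a sequence $\cF=(\cF_n)_{n\in\N}$ of sets of analytic functions $\R^n\to\R$ which contains the real polynomials and is closed under composition, partial differentiation, and reciprocals of functions without zeros. Let $\cR(\cF)$ be the expansion of the real field by these functions. A zero of a map $\R^n\to\R^n$ is \emph{regular} if the Jacobian determinant does not vanish there.

\begin{fact}[Lion \cite{Lion}, with Wilkie's theorem of the complement \cite{W99}]\label{fact-Lion}
If for all $n$ each map $\R^n\to\R^n$ with components in $\cF$ has finitely many regular zeros, then $\cR(\cF)$ is o-minimal.
\end{fact}

\begin{fact}[Wilkie's approximation theorem {\cite[Section 3]{W99}}, \cite{BS}]\label{fact-approx}
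Suppose that $\cR(\cF)$ is o-minimal, and let $Z\subseteq\R^p$ be definable with empty interior. There are a $k\geq1$ and finitely many maps $F\colon\R^{p}\times\R^{k-1}\to\R^k$ with components in $\cF$ for which the following holds. For all sufficiently small $\varepsilon_0>0$, then all sufficiently small $\varepsilon_1>0$, and so on up to $\varepsilon_k$, each point of $Z$ of norm at most $1/\varepsilon_0$ lies within $\varepsilon_0$ of a point $y$ such that $F(y,w)=(\varepsilon_1,\dots,\varepsilon_k)$ for one of these $F$ and some $w\in\R^{k-1}$.
\end{fact}

This is the form of the theorem given by Berarducci and Servi. They record that the components of $F$ are built from the initial functions by ring operations, partial derivatives and reciprocals of non-vanishing polynomials.

\begin{fact}[{\cite[Theorem 4.2]{BD}}]\label{fact-Abel}
For each $g\in\cD^{\omega}$ with $g>x$, there is an $A\in\cD^{\omega}$ with $A\circ g=A+1$.
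\end{fact}

This is stated in \cite{BD} for analytic self-maps of $\R$ without fixed or critical points. It applies to germs since a half-line is analytically isomorphic to $\R$.

Put $\theta(t):=2t/(1+t^2)$, which maps $\R$ onto $[-1,1]$. The \emph{standard generators} are $\exp$ and the functions $f(\theta(t_1),\dots,\theta(t_n))$ where $f$ is analytic near $[-1,1]^n$. If $\cF$ contains them, then $\cR(\cF)$ expands $\Rae$. By the chain rule, each member $F$ of the family generated by a set of functions is a composite of polynomials, reciprocals and partial derivatives of the generators. Once such an expression is fixed, a value $F(z)$ is obtained from $z$ in finitely many steps, which we call the \emph{computation} of $F(z)$.

\section{Flat germs}\label{sec-flat}

\subsection{Logarithms from jets}

\begin{definition}
A germ $f\in\cD$ is \textbf{tempered} if $1/f'$ and each $|f^{(j)}|$, $j\in\N$, is bounded by some power of $x$. It is \textbf{flat} if $f\circ\exp^{[k]}$ is tempered for all $k\in\N$.
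\end{definition}

Tempered germs are closed under composition. So if $f$ is flat and $g$ is tempered, then $g\circ f$ and $f\circ\exp$ are flat. A flat germ is bounded by a power of $\ell_{k+1}$, hence by $\ell_k$, for every $k$.

\begin{lemma}\label{lem-jets}
Let $f$ be flat. Put $\alpha_0:=\log f'$ and $\alpha_j:=x^jf^{(j+1)}/f'$ for $j\geq1$.
\begin{enumerate}[\upshape a)]
\item We have $\alpha_0\sim-\ell_1$. The germs $\alpha_j$ for $j\geq1$ and $x\alpha_j'$ for $j\geq0$ are bounded.
\item For each $j\geq1$ there are $P_j,Q_j\in\Z[X_0,\dots,X_{j-1}]$ and $c\in\N$ with
\[ |P_j(\alpha)|,\,|Q_j(\alpha)|\geq\ell_1^{-c}\qquad\text{and}\qquad\frac{P_j(\alpha)}{Q_j(\alpha)}\sim\frac1{\ell_1\cdots\ell_j}. \]
\end{enumerate}
In particular $x^{-2}\leq f'\leq x^{-1/2}$, and $f^{(j)}\to0$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Let $\partial_j:=\ell_0\cdots\ell_{j-1}\frac{d}{dx}$ be the derivation with respect to $\ell_j$, so $\partial_{j+1}=\ell_j\partial_j$. Let $\fm$ be the set of smooth germs $\varepsilon$ such that for all large $k$, the germ $\varepsilon\circ\exp^{[k]}$ and all its derivatives tend to $0$. This is an ideal of the ring $\R+\fm$, and $1+\fm$ is a multiplicative group. For $k>j$ we have
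\[ (\partial_j\varepsilon)\circ\exp^{[k]}=(\varepsilon\circ\exp^{[k]})'\cdot\frac1{\exp^{[1]}\cdots\exp^{[k-j]}}, \]
where the last factor and its derivatives are bounded. So $\partial_j\fm\subseteq\fm$. Since $\partial_j(\ell_j\varepsilon)=\varepsilon+\partial_{j+1}\varepsilon$, we get
\begin{equation}\label{eq-der}
  \partial_j\bigl(\ell_j(1+\fm)\bigr)\subseteq1+\fm.
\end{equation}
Let $k>j\geq1$ and $h:=f\circ\exp^{[k]}$. Then $-\log f'=\ell_1+\dots+\ell_k-(\log h')\circ\ell_k$. As $h$ is tempered, the germ $(\exp^{[k-j-1]}+\dots+\exp^{[0]}-\log h')/\exp^{[k-j]}$ and all its derivatives tend to $0$. Therefore
\begin{equation}\label{eq-expansion}
  -\log f'\in\ell_1+\dots+\ell_{j-1}+\ell_j(1+\fm)\qquad(j\geq1).
\end{equation}
We also have
\begin{equation}\label{eq-recursion}
  \partial_1\alpha_0=\alpha_1,\qquad\partial_1\alpha_j=\alpha_{j+1}+j\alpha_j-\alpha_1\alpha_j\qquad(j\geq1).
\end{equation}
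So $\alpha_0\in-\ell_1(1+\fm)$, $\alpha_1\in-1+\fm$, and $\alpha_j\in\R+\fm$ for $j\geq1$. This proves a), which gives the final assertion.

Define $\omega_1:=-1/\alpha_0$ and $\omega_{j+1}:=\partial_1\omega_j/\omega_j-1-\alpha_1$. We claim that $\ell_1\cdots\ell_j\,\omega_j\in1+\fm$. This holds for $j=1$. If $\ell_1\cdots\ell_j\,\omega_j=1+\eta$ with $\eta\in\fm$, then \eqref{eq-expansion} at $j+2$ gives
\[ \log\frac{\omega_j}{xf'}\in\log(1+\eta)+\ell_{j+2}(1+\fm). \]
Apply $\partial_{j+2}=\ell_1\cdots\ell_{j+1}\partial_1$. The left side becomes $\ell_1\cdots\ell_{j+1}\,\omega_{j+1}$, and it lies in $1+\fm$ by \eqref{eq-der}. This proves the claim.

By \eqref{eq-recursion}, we can write $\omega_j=P_j(\alpha)/Q_j(\alpha)$ with $P_j,Q_j\in\Z[X_0,\dots,X_{j-1}]$, where $Q_1=X_0$ and $Q_{j+1}=P_jQ_j$. The lower bounds in b) follow by induction.
\end{proof}

We write $f[u_0,\dots,u_j]$ for the divided difference of $f$ at possibly repeated nodes. It equals $f^{(j)}(\xi)/j!$ for some $\xi$ in the convex hull of the nodes. For $j\geq1$, it lies in the field generated by the nodes, the differences $f(u_i)-f(u_0)$, and the $f^{(l)}(u_i)$ where $l\geq1$ is less than the multiplicity of $u_i$.

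\begin{lemma}\label{lem-Hermite}
Let $f$ be flat, let $m\geq1$, and let $u_0,\dots,u_m\in\PP$ satisfy $u_1=u_0$ and $|u_j-u_0|\leq1$. Put $d_j:=f[u_0,\dots,u_j]$. If a subfield $F$ of $\Rs$ contains $u_0$, $\log d_1$ and $d_1,\dots,d_m$, then $v(\ell_j(u_0))\in v(F^{\times})$ for $j=0,\dots,m$.
\end{lemma}

\begin{proof}
Write $u:=u_0$, so $d_1=f'(u)$. The elements $\beta_0:=\log d_1=\alpha_0(u)$ and $\beta_j:=(j+1)!\,u^jd_{j+1}/d_1$, for $1\leq j<m$, lie in $F$. For such $j$ there is a $\xi$ with $|\xi-u|\leq1$ and
\[ \beta_j=\alpha_j(\xi)\,(u/\xi)^j\exp\bigl(\alpha_0(\xi)-\alpha_0(u)\bigr). \]
So $\beta_j=\alpha_j(u)+O(1/u)$ by Lemma~\ref{lem-jets}a). Hence each integer polynomial $P$ satisfies $P(\beta)=P(\alpha(u))+O(u^{-1/2})$. By Lemma~\ref{lem-jets}b), for $1\leq j\leq m$ the element $Q_j(\beta)/P_j(\beta)$ of $F$ has the same value as $\ell_1(u)\cdots\ell_j(u)$.
\end{proof}

\subsection{A tower of Abel functions}

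Put $A_0:=\log$ and $E_0:=\exp$. Using Fact~\ref{fact-Abel}, we fix germs $A_n\in\cD^{\omega}$ and $E_n:=A_n^{\inv}$ with $A_{n+1}\circ E_n=A_{n+1}+1$, that is,
\begin{equation}\label{eq-Abel}
  A_{n+1}=A_{n+1}\circ A_n+1.
\end{equation}
The next lemma shows that $E_n>x$ at each stage, so the recursion is legitimate.

\begin{lemma}\label{lem-tower}
Each $A_n$ is tempered, and $A_n\leq\sqrt x$. For $n>N\geq0$, the germs $A_n$ and $A_n\circ E_N$ are flat.
\end{lemma}

\begin{proof}
The first assertion holds for $A_0$. Assume it for $L:=A_n$, and write $A:=A_{n+1}$. Given $r\geq1$, put $\mu:=1/A'+|A'|+\dots+|A^{(r)}|$. Differentiating \eqref{eq-Abel}, we find $c\in\N$ and $t_0$ with $L(t_0)>1$ such that
\[ \mu(t)\leq t^c\mu(L(t))\quad\text{and}\quad L(t)\leq\sqrt t\qquad\text{for }t\geq t_0. \]
Let $C$ be the maximum of $\mu$ on $[L(t_0),t_0]$. By induction on the number of applications of $L$ that bring $t$ into this interval, we get $\mu(t)\leq Ct^{2c}$. That number is $O(\ell_2(t))$, so $A=O(\ell_2)$. This proves the first assertion.

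Now $A_1\circ\exp^{[k]}=A_1+k$, so $A_1$ is flat. By \eqref{eq-Abel} and induction, so is $A_n$ for $n\geq1$. Then $A_{N+1}\circ E_N=A_{N+1}+1$ is flat, and the same induction applies to $A_n\circ E_N$.
\end{proof}

\subsection{Germs below the tower}

We need an arbitrarily slow germ that is regular in each of the coordinates $A_N$. We obtain it by patching, much as fast germs are constructed in Hardy fields \cite{Sj,Bosh}.

\begin{lemma}\label{lem-slow}
For each continuous germ $\psi\to+\infty$, there is a $B\in\cD^{\omega}$ such that for all $N\in\N$, the germ $B\circ E_N$ is tempered and $B\circ E_N\leq\psi$.
\end{lemma}

\begin{proof}
Let $\chi\colon\R\to[0,1]$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. By Lemmas~\ref{lem-jets} and~\ref{lem-tower}, we can choose reals $s_1<s_2<\cdots$ tending to $+\infty$ such that $A_n(s_{n+1})\geq A_n(s_n)+2$, and such that for $N<n$, $1\leq j\leq n$ and $u\geq A_N(s_n)$ we have
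\[ (A_n\circ E_N)'(u)\geq u^{-2}\qquad\text{and}\qquad|(A_n\circ E_N)^{(j)}(u)|\leq\tfrac12. \]
Define a smooth function $B_0$ on $[s_2,+\infty)$ by $B_0(s_2)=0$ and
\[ B_0'=(1-\chi_n)A_{n-1}'+\chi_nA_n'\ \text{ on }[s_n,s_{n+1}],\qquad\text{where }\chi_n:=\chi\circ(A_n-A_n(s_n)). \]
It increases by at least $1$ on each of these intervals, so $B_0\in\cD$. Fix $N$ and write $h_n:=A_n\circ E_N$. For $n>N+1$, on $A_N([s_n,s_{n+1}])$ we have
\[ (B_0\circ E_N)'=h_{n-1}'+\bigl(\chi\circ(h_n-A_n(s_n))\bigr)\,(h_n'-h_{n-1}'). \]
So $x^{-2}\leq(B_0\circ E_N)'\leq\frac12$, and each higher derivative is bounded. Thus $B_0\circ E_N$ is tempered and lies below $x$.

Put $B_1(t):=-1/t+\sum_n\chi(t-b_n)$, where $b_{n+1}\geq b_n+1$. This germ is tempered, and $B_1\leq\psi-1$ if the $b_n$ grow fast enough. So for $B_2:=B_1\circ B_0$, each $B_2\circ E_N$ is tempered and lies below $\psi-1$.

By Whitney's approximation theorem \cite[Lemma 6]{Wh}, given a continuous $\eta>0$ on a half-line, there is an analytic $B$ with $|(B-B_2)^{(j)}(t)|<\eta(t)$ whenever $j\leq1/\eta(t)$. We take $\eta$ decreasing so fast that $((B-B_2)\circ E_N)^{(j)}=O(x^{-c})$ for all $N,j,c\in\N$. This is possible since there are only countably many conditions. Then $B$ is as required.
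\end{proof}

\section{A rank inequality}\label{sec-rank}

\subsection{Arrows}

An \emph{arrow} is a pair $(f,a)\in\cD\times\PP$. Its \emph{source} is $a$ and its \emph{target} is $f(a)$. Arrows form a groupoid, with $(g,f(a))\circ(f,a):=(g\circ f,a)$. A set $S$ of arrows \emph{generates} an arrow if the latter lies in the subgroupoid generated by $S$ together with all arrows whose germ is $\exp$ or $x+1$.

\begin{definition}
A finite set $S$ of arrows is \textbf{reduced} if its germs are flat and if, whenever $(f,a),(g,b)\in S$ have their sources in the same orbit, we have $f=g$ and $a\approx b$.
\end{definition}

\begin{theorem}\label{th-rank}
Let $S$ be reduced, let $r\geq1$, and let $K$ be an exp-subfield of finite rank. Assume that $K$ contains
\begin{itemize}
\item the elements $a,f'(a),\dots,f^{(r)}(a)$, for each $(f,a)\in S$;
\item the element $f(a)-f(b)$, whenever $(f,a),(f,b)\in S$ and $a\approx b$.
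\end{itemize}
If $K$ meets $q$ distinct orbits that contain no source of $S$, then
\[ \rk K\geq(r+1)|S|+q. \]
\end{theorem}

\begin{proof}
Let $n:=\rk K$ and let $z$ be a basis of $K$.

\emph{Step 1: adjoining exponentials.} Call a pair $(F,W)$ \emph{admissible} if $F\subseteq K$ is an an-subfield, $W$ is the $\Q$-span of finitely many values $v(e^{a_i})$ with $a_i,e^{a_i}\in F$, and
\[ \rkan F\leq n+\dim W. \]
Suppose that $(F,W)$ is admissible and that $F$ contains $a$ or $e^a$. Let $F'$ be the an-subfield generated by $F$, $a$ and $e^a$. Then $(F',W+\Q v(e^a))$ is admissible. This is clear if $v(e^a)\notin W$, since the rank grows by at most $1$. Otherwise $a-\sum q_ia_i$ is finite for some $q_i\in\Q$. As $\Ran$ defines rational powers and the restrictions of $\exp$ to bounded intervals, we then have $F'=F$.

The an-subfield generated by $z$ is admissible with $W=0$. By Fact~\ref{fact-DMM}a), each finite subset of $K$ therefore lies in the field of an admissible pair.

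\emph{Step 2: the nodes.} Split $S$ into $S_1,\dots,S_p$ according to the orbits of the sources, and let $f_i$ be the germ used in $S_i$. Replacing each $(f,a)$ with $(f\circ\exp,\log a)$ preserves the hypotheses. So we may assume that the sources in each $S_i$ are at mutual distance at most $1$. List them as $u_{i,0},\dots,u_{i,m_i}$, each being repeated $r+1$ times, with $u_{i,0}=u_{i,1}$. For $p<i\leq p+q$, put $m_i:=0$ and choose the $u_{i,0}\in K$ in the $q$ given orbits. The $u_i:=u_{i,0}$ lie in distinct orbits, and
\[ \sum_{i=1}^{p+q}(m_i+1)=(r+1)|S|+q. \]
Choose an admissible pair $(F_0,W_0)$ such that $F_0$ contains the $u_i$, the elements listed in the statement, and $\log f_i'(u_i)$ for $i\leq p$.

\emph{Step 3: descending along the orbits.} By Lemma~\ref{lem-values}, the values $\gamma_{i,l}:=v(\ell_l(u_i))$, for $i\leq p+q$ and $l\in\N$, are linearly independent. Let $V$ be their span, and let $V_k$ be the span of those with $l<k$. Since $W_0$ has finite dimension, there is a $k\geq1$ with $W_0\cap V\subseteq V_k$. Then
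\begin{equation}\label{eq-independent}
  \text{the $\gamma_{i,l}$ with $l\geq k$ are linearly independent over $W:=W_0+V_k$.}
\end{equation}
Let $F$ be the an-subfield generated by $F_0$ and the $\ell_l(u_{i,j})$ for $l\leq k$. We have $v(\ell_l(u_{i,j}))=\gamma_{i,l}$, so $(F,W)$ is admissible by Step 1.

Let $i\leq p$. Consider the flat germ $h:=f_i\circ\exp^{[k]}$ and the nodes $\ell_k(u_{i,j})$, which are at mutual distance at most $1$. The differences of the values of $h$ at these nodes lie in $F$. By the chain rule, so do its derivatives of orders $1,\dots,r$ at these nodes. Hence $F$ contains the divided differences of positive order. It also contains
\[ \log h'(\ell_k(u_i))=\log f_i'(u_i)+\ell_1(u_i)+\dots+\ell_k(u_i). \]
Lemma~\ref{lem-Hermite} gives $\gamma_{i,k},\dots,\gamma_{i,k+m_i}\in v(F^{\times})$. The same is trivially true for $i>p$. By \eqref{eq-independent} and Fact~\ref{fact-DMM}b),
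\[ \dim W+\sum_i(m_i+1)\leq\dim v(F^{\times})\leq\rkan F\leq n+\dim W.\qedhere \]
\end{proof}

\subsection{A criterion for o-minimality}

Let $\Theta\geq\exp$ be an increasing continuous germ. Two elements $a,b\in\PP$ are in the same \emph{$\Theta$-class} if $a\leq\Theta^{[k]}(b)$ and $b\leq\Theta^{[k]}(a)$ for some $k\in\N$. These classes are convex unions of orbits. There is no largest one, since some germ dominates all iterates of $\Theta$. For a family $\cF$ and $z\in\Rs^n$, we put
\[ \cF[z]:=\PP\cap\{1/F(z):F\in\cF_n,\ F(z)\neq0\}. \]

\begin{proposition}\label{prop-criterion}
If for all $n$ and all $z\in\Rs^n$ the set $\cF[z]$ meets at most $n$ $\Theta$-classes, then $\cR(\cF)$ is o-minimal.
\end{proposition}

\begin{proof}
We use Fact~\ref{fact-Lion}. Suppose that $F\in(\cF_n)^n$ has infinitely many regular zeros. Then it has a regular zero $z\in\Rs^n\setminus\R^n$. There is an $F_0\in\cF_n$ such that $F_0(z)$ is positive and infinitesimal: take $y\mapsto\|y-\operatorname{st}(z)\|^2$ if $z$ is finite, and $y\mapsto1/(1+\|y\|^2)$ otherwise. By transfer of the inverse function theorem, there is a $\delta>0$ in $\Rs$ such that each $\varepsilon\in(0,\delta)^n$ equals $F(z')$ for some $z'$ with $F_0(z)/2<F_0(z')<2F_0(z)$. Choose $\varepsilon$ so that $1/F_0(z),1/\varepsilon_1,\dots,1/\varepsilon_n$ lie in distinct $\Theta$-classes. Then $\cF[z']$ meets $n+1$ classes: a contradiction.
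\end{proof}

\section{Groups of analytic germs}\label{sec-real}

\begin{definition}
A non-oscillating subgroup $\Gamma$ of $\cD^{\omega}$ is \textbf{bounded} if a single continuous germ $\Phi$ lies above all the germs $|g^{(j)}|$ and $1/g'$ for $g\in\Gamma$ and $j\in\N$, and above all the germs $1/|g-x|$ for $g\in\Gamma\setminus\{x\}$.
\end{definition}

Countable non-oscillating groups are bounded, since any sequence of continuous germs has an upper bound.

\begin{theorem}\label{th-bounded}
For each bounded non-oscillating subgroup $\Gamma$ of $\cD^{\omega}$, there are a $B\in\cD^{\omega}$ and an o-minimal expansion $\cR$ of $\Rae$ with $B^{\inv}\circ\Gamma\circ B\subseteq\cG_{\cR}$.
\end{theorem}

If $\Gamma$ is cyclic, then Fact~\ref{fact-Abel} conjugates it to a group of translations. So we assume that $\Gamma$ is not cyclic. We take $\Phi$ strictly increasing, we let $B$ be given by Lemma~\ref{lem-slow} for $\psi:=\Phi^{\inv}\circ\log$, and we put
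\[ \hat g:=B^{\inv}\circ g\circ B\qquad(g\in\Gamma). \]
Thus
\begin{equation}\label{eq-B}
  \Phi\circ B\circ E_N\leq\log\qquad\text{for all }N\in\N.
\end{equation}

\subsection{Invariant charts}

\begin{lemma}\label{lem-charts-flat}
For all $g\in\Gamma$ and $N\in\N$, the germ $g\circ B\circ E_N$ is flat.
\end{lemma}

\begin{proof}
The germ $h:=B\circ E_N$ is tempered. By \eqref{eq-B}, the germs $|g^{(j)}|\circ h$ and $(1/g')\circ h$ lie below $\log$. So $g\circ B\circ E_N$ is tempered, for every $N$. Finally $g\circ B\circ E_N=(g\circ B\circ E_{N+1})\circ(A_{N+1}+1)$, where the right factor is flat.
\end{proof}

For $n\geq1$ and $a,b\in\PP$, we write $a\sim_nb$ if $A_n(a)-A_n(b)$ is finite. The following properties are immediate from \eqref{eq-Abel}, from the boundedness of $A_n'$ and from $A_n\leq\sqrt x$.
\begin{enumerate}[\upshape(E1)]
\item Each orbit is contained in a $\sim_1$-class.
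\item If $a\sim_nb$, then $a\sim_{n+1}b$ and $A_n(a)\sim_nA_n(b)$.
\item We have $A_n(a)\sim_{n+1}a$, whereas $A_n^{[j]}(a)\not\sim_na$ for all $j\geq1$.
\end{enumerate}
We write $a\sim_{\omega}b$ if $a\sim_nb$ for some $n$.

\begin{proposition}\label{prop-charts}
There are germs $B_a\in\Gamma\circ B$, for $a\in\PP$, such that $B_a=B_b$ whenever $a\sim_{\omega}b$, and such that $B_{\hat g(a)}\circ\hat g=B_a$ for all $g\in\Gamma$.
\end{proposition}

\begin{proof}
For $a,b\in\PP$, write $a\equiv b$ if $g^{\inv}(a)<b<g(a)$ for all $g>x$ in $\Gamma$. This relation is reflexive and symmetric, and it is transitive by Corollary~\ref{cor-halving}. It is $\Gamma$-invariant because conjugation preserves positivity. By definition, $\Gamma$ acts freely on its classes.

We claim that $a\sim_Nb$ implies $B(a)\equiv B(b)$. Put $u:=A_N(a)$. As $B\circ E_N$ is flat and $A_N(b)-u$ is finite, Lemma~\ref{lem-jets} gives $B(b)-B(a)=O(u^{-1/2})$. On the other hand, for $g\neq x$ in $\Gamma$, we get from \eqref{eq-B} that
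\[ |g(B(a))-B(a)|\geq\frac1{\Phi(B(a))}\geq\frac1{\log u}. \]
This proves the claim.

Choose one $\equiv$-class in each $\Gamma$-orbit of classes. For $a\in\PP$, let $g_a$ be the unique element of $\Gamma$ for which $g_a(B(a))$ lies in a chosen class, and put $B_a:=g_a\circ B$. By the claim, $B_a$ only depends on the $\sim_{\omega}$-class of $a$. Since $B(\hat g(a))=g(B(a))$, we have $g_{\hat g(a)}\circ g=g_a$, whence $B_{\hat g(a)}\circ\hat g=B_a$.
\end{proof}

\subsection{Reduction of arrows}

\begin{lemma}\label{lem-reduction}
Let $n\geq1$ and let $P\subseteq\PP$ be finite. The arrows $(A_n,a)$, $a\in P$, are generated by a reduced set whose germs are among $A_1,\dots,A_n$ and each of whose sources is $\sim_n$-equivalent to a point of $P$.
\end{lemma}

\begin{proof}
Put $L:=A_{n-1}$. By \eqref{eq-Abel}, for each $j$ the arrow $(A_n,a)$ is generated by $(A_n,L^{[j]}(a))$ and the arrows $(L,L^{[i]}(a))$ for $i<j$. All their sources are $\sim_n$-equivalent to $a$.

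Suppose that $n=1$, so $L=\log$. For $a\in P$, choose $a':=\ell_{j(a)}(a)$ so that $a'\approx b'$ whenever $a$ and $b$ lie in the same orbit. The set $\{(A_1,a'):a\in P\}$ is as required.

Suppose that $n>1$. Say that $a,b$ are \emph{linked} if $L^{[i]}(a)\sim_{n-1}L^{[j]}(b)$ for some $i,j\in\N$. By (E2), this is an equivalence relation, and we can choose $a':=L^{[j(a)]}(a)$ for $a\in P$ so that $a'\sim_{n-1}b'$ whenever $a,b$ are linked. After increasing every $j(a)$ by $1$, the difference $a'-b'$ is even finite for such $a,b$.

The set $S_1:=\{(A_n,a'):a\in P\}$ is reduced. Indeed, if $a'$ and $b'$ lie in the same orbit, then $a,b$ are linked by (E1), so $a'\approx b'$. By induction, the arrows $(L,L^{[i]}(a))$ for $a\in P$ and $i<j(a)$ are generated by a reduced set $S_2$, each of whose sources is $\sim_{n-1}$-equivalent to one of these $L^{[i]}(a)$. No such point is $\sim_{n-1}$-equivalent to a $b'$. For otherwise $a,b$ would be linked, and we would get $L^{[i]}(a)\sim_{n-1}L^{[j(a)]}(a)$, against (E3). By (E1), no orbit contains sources of both $S_1$ and $S_2$. So $S_1\cup S_2$ is reduced.
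\end{proof}

\begin{proposition}\label{prop-reduction}
Each finite set of arrows $(\hat g,a)$, where $g\in\Gamma$ and $a\in\PP$, is generated by a reduced set whose germs have the form $A_n$ or $g\circ B\circ E_N$ with $g\in\Gamma$.
\end{proposition}

\begin{proof}
Let $P$ be the set of sources and targets of the given arrows. By Proposition~\ref{prop-charts}, they are generated by the arrows $(B_a,a)$ for $a\in P$. Choose $N\geq1$ such that $\sim_{\omega}$ and $\sim_N$ agree on $P$. We have
\[ (B_a,a)=(B_a\circ E_N,A_N(a))\circ(A_N,a). \]
Put $S_1:=\{(B_a\circ E_N,A_N(a)):a\in P\}$. Its germs are flat by Lemma~\ref{lem-charts-flat}. If $A_N(a)$ and $A_N(b)$ lie in the same orbit, then $a\sim_{\omega}b$ by (E1) and (E3). So $B_a=B_b$ and $A_N(a)-A_N(b)$ is finite. Thus $S_1$ is reduced.

Let $S_2$ be given by Lemma~\ref{lem-reduction} for $N$ and $P$. For $a,b\in P$ we cannot have $A_N(a)\sim_Nb$. This would give $a\sim_{\omega}b$, hence $A_N(a)\sim_Nb\sim_Na$, against (E3). So no orbit contains sources of both $S_1$ and $S_2$, and $S_1\cup S_2$ is reduced.
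\end{proof}

\subsection{O-minimality}

For $g\in\Gamma$, fix a representative of $\hat g$ and a real $c_g$ such that it is analytic on a neighbourhood of $[c_g,+\infty)$. Let $\cF$ be the family generated by the standard generators and the functions $t\mapsto\hat g(c_g+t^2)$. Each germ $\hat g$ is definable in $\cR(\cF)$.

Put $\Theta:=\max(\Phi,B^{\inv})$. This germ lies above $\Gamma$, and above every $E_N$ by \eqref{eq-B}. So each arrow in a reduced set provided by Proposition~\ref{prop-reduction} has its source and target in the same $\Theta$-class.

\begin{proof}[Proof of Theorem~\ref{th-bounded}]
We apply Proposition~\ref{prop-criterion}. Let $z\in\Rs^n$ and $F_1,\dots,F_p\in\cF_n$. It suffices to find an exp-subfield that contains the $F_i(z)$ and meets at most $n$ $\Theta$-classes.

Each step in the computations of the $F_i(z)$ either applies an $\Rae$-definable function to earlier values, or evaluates some $\hat g^{(j)}$ at an earlier value $a\geq c_g$. If $a$ is finite, then the step is again of the first kind, since $\hat g$ is analytic. Choose $r\geq1$ bounding the orders $j$ that occur. Let $S$ be given by Proposition~\ref{prop-reduction} for the arrows $(\hat g,a)$ that occur with $a$ infinite.

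Start with the exp-subfield generated by $z$. As long as some arrow $(f,a)\in S$ that has not been used has its source or target in the current field, use it: adjoin $a,f(a),f'(a),\dots,f^{(r)}(a)$. This raises the rank by at most $r+1$. We end with a set $S'\subseteq S$ of used arrows and an exp-subfield $K$ with
\begin{equation}\label{eq-upper}
  \rk K\leq n+(r+1)|S'|.
\end{equation}
Consider the following property of an arrow $(f,a)$: if $a\in K$ or $f(a)\in K$, then $a,f(a),\dots,f^{(r)}(a)\in K$. It holds for the arrows of $S$ and for those with germ $\exp$ or $x+1$. By the chain rule, it is preserved by composition and inversion. So it holds for the arrows $(\hat g,a)$ above. By induction along the computations, all $F_i(z)$ lie in $K$.

The set $S'$ is reduced. By Theorem~\ref{th-rank} and \eqref{eq-upper}, the field $K$ meets at most $n$ orbits that contain no source of $S'$. It remains to see that each $\Theta$-class $C$ meeting $K$ contains such an orbit. This is clear if $C$ contains no source of $S'$. Otherwise take $(f,a)\in S'$ with $a\in C$ least. Then $f(a)\in K\cap C$. Since $f$ is flat, we have $f(a)<\ell_k(a)$ for all $k$. So the orbit of $f(a)$ lies in $C$ and below $a$, and it contains no source.
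\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-real}]
Theorem~\ref{th-bounded} shows that a) implies b). Conversely, a germ other than $x$ in $\cG_{\cR}$ has no large fixed points, and this property is invariant under conjugation.
\end{proof}

\begin{corollary}\label{cor-Hardy}
Let $\mathcal H$ be a Hardy field of analytic germs whose set $\mathcal H^{>\R}$ of positive infinite germs is a group under composition. Each countable subgroup of $\mathcal H^{>\R}$ embeds in $\cG_{\cR}$ for some o-minimal expansion $\cR$ of the real field. If $\mathcal H$ is bounded above by a continuous germ, then so does $\mathcal H^{>\R}$ itself.
\end{corollary}

\begin{proof}
The group $\mathcal H^{>\R}$ is non-oscillating, and the germs that $\Phi$ must bound lie in $\mathcal H$.
\end{proof}

\begin{remark}
For $g>x$, the proof of Proposition~\ref{prop-charts} shows that $\hat g(a)\not\sim_1a$ for all $a\in\PP$. So $\hat g$ is transexponential, and $\cR(\cF)$ is not levelled.
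\end{remark}

\section{Groups of levels}\label{sec-levels}

\subsection{A flow inside each level}

Write $A:=A_1$ and $E:=E_1$. For $a,b\in\PP$ and $k\in\N$, we have
\begin{align}
  |\ell_k(a)-\ell_k(b)|\leq1&\ \Longrightarrow\ |A(a)-A(b)|\leq1/\ell_{k+1}(a),\label{eq-level1}\\
  |A(a)-A(b)|\leq1/\ell_k(a)&\ \Longrightarrow\ |\ell_{k+1}(a)-\ell_{k+1}(b)|\leq1.\label{eq-level2}
\end{align}
Both follow from $A(a)-A(b)=A(\ell_j(a))-A(\ell_j(b))$, for $j=k$ and $j=k+1$ respectively, and from $x^{-2}\leq A'\leq x^{-1/2}$.

Fix a real $s$ such that $A$ is analytic on $(s-2,+\infty)$. Let $\cF^0$ be the family generated by the standard generators and the function
\[ (t_1,t_2)\longmapsto A(s+t_1^2+\theta(t_2))-A(s+t_1^2). \]
Put $\cR_0:=\cR(\cF^0)$. This structure sees the increments of $A$ over short distances.

\begin{lemma}\label{lem-terms}
For $z\in\Rs^n$, the set $\cF^0[z]$ meets at most $n$ orbits. Hence $\cR_0$ is o-minimal.
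\end{lemma}

\begin{proof}
Take finitely many elements $1/F_i(z)$ of $\cF^0[z]$. Besides $\Rae$-definable functions, the computations of the $F_i(z)$ only use derivatives $A^{(j)}(a)$ with $1\leq j\leq r$, for some $r\geq1$, and differences $A(a)-A(b)$ with $|a-b|\leq1$, at points $a,b\in\PP$. Let $P$ consist of these points and of the $1/F_i(z)$, and let $p$ be the number of orbits that meet $P$.

For $a\in P$, choose $a':=\ell_{j(a)}(a)$ so that $S:=\{(A,a'):a\in P\}$ is reduced. If $a\approx b$, then $j(a)=j(b)$, so $A(a)-A(b)=A(a')-A(b')$. Moreover $A^{(j)}(a)$ is definable in $\Rae$ from $a$ and $A'(a'),\dots,A^{(j)}(a')$.

Let $K$ be the exp-subfield generated by $z$, by the $r|S|$ derivatives $A^{(j)}(a')$, and by the differences $A(a')-A(b')$ with $a'\approx b'$. These differences are generated additively by $|S|-p$ of them, so $\rk K\leq n+(r+1)|S|-p$. By induction along the computations, $P\subseteq K$. Thus Theorem~\ref{th-rank} applies, and gives $p\leq n$. The last assertion follows from Proposition~\ref{prop-criterion} with $\Theta=\exp$.
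\end{proof}

The o-minimality of $\cR_0$ also follows from \cite{CKP}. What we need is the bound on the number of orbits, which we now extend to definable closures. Let $T_0$ be the theory of $\cR_0$ with constants for all real numbers. We write $K\langle Y\rangle$ for the definable closure of $K\cup Y$ in a model of $T_0$.

\begin{proposition}\label{prop-independent}
In a model of $T_0$, elements of pairwise distinct orbits are independent over $\R$ for definable closure.
\end{proposition}

\begin{proof}
Each model embeds elementarily in some $\Rs$, so we work there. Suppose that $a_1,\dots,a_p$ lie in distinct orbits and are dependent. Then $a=(a_1,\dots,a_p)$ lies in the extension of an $\cR_0$-definable set $Z\subseteq\R^p$ with empty interior. Apply Fact~\ref{fact-approx} to $Z$, and transfer. We choose $\varepsilon_0<1/\|a\|$, and then $\varepsilon_1,\dots,\varepsilon_k$, successively small enough for its conclusion to hold and for $a_1,\dots,a_p,1/\varepsilon_1,\dots,1/\varepsilon_k$ to lie in distinct orbits. We obtain a point $z=(y,w)\in\Rs^{p+k-1}$ with $\|y-a\|\leq1$ and $1/\varepsilon_1,\dots,1/\varepsilon_k\in\cF^0[z]$. The set $\cF^0[z]$ also contains each $1+y_i^2$, and $1+y_i^2\approx a_i$. So it meets $p+k$ orbits, against Lemma~\ref{lem-terms}.
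\end{proof}

\begin{corollary}\label{cor-one-orbit}
Let $K$ be a model of $T_0$ and let $y$ lie in an elementary extension. At most one orbit meets $K\langle y\rangle$ without meeting $K$.
\end{corollary}

\begin{proof}
Suppose that $f_1(y)$ and $f_2(y)$ lie in two such orbits, where $f_1,f_2$ are definable over a tuple $b\in K^n$. This is a property of the type of $y$ over $K$. Choose realisations $y_0,\dots,y_n$ of that type such that the type of $y_i$ over $K\cup\{y_0,\dots,y_{i-1}\}$ is finitely satisfiable in $K$.

Suppose that $f_{\mu}(y_i)$ and $f_{\nu}(y_{i'})$ lie in the same orbit, where $i'<i$. Then $y_i$ satisfies a formula $|\ell_j(f_{\mu}(t))-\ell_k(f_{\nu}(y_{i'}))|\leq1$ in the variable $t$. So does some element of $K$. Hence the orbit of $f_{\nu}(y_{i'})$ meets $K$, which is false. Therefore $\R\langle b,y_0,\dots,y_n\rangle$ meets $2n+2$ orbits, while its rank is at most $2n+1$. This contradicts Proposition~\ref{prop-independent}.
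\end{proof}

For $a\approx b$ in $\PP$, put $D(a,b):=A(b)-A(a)$. On the set where $|\ell_k(a)-\ell_k(b)|\leq1$, this is given by the $\cR_0$-definable function $A(\ell_k(b))-A(\ell_k(a))$. So $D$ makes sense on each level of each model of $T_0$. It is strictly increasing in $b$. In particular, $b$ is definable from $a$ and $D(a,b)$.

\subsection{Permuting the levels}

Let $\Gamma$ and $\sigma$ be as in Theorem~\ref{th-levels}, and put $I:=\{g\in\Gamma:1\leq g<\sigma\}$. Each element of $\Gamma$ is uniquely of the form $\sigma^jg$ with $j\in\Z$ and $g\in I$, and the ordering of $\Gamma$ is lexicographic in $(j,g)$. By compactness, we may choose $\Rs$ so that it contains a $\tau\in\PP$ and elements $\tau_g\in[0,\frac12]$, for $g\in I$, with $\tau_h-\tau_g\geq1/\tau$ whenever $g<h$. Put
\[ c_{\sigma^jg}:=E(\tau+j+\tau_g)\qquad(j\in\Z,\ g\in I). \]
Then $c_{\sigma g}=\exp(c_g)$ for all $g\in\Gamma$. For $g<h$ in $\Gamma$ we have $A(c_h)-A(c_g)\geq1/\tau$. Since $A$ is flat, $\tau<\ell_k(c_g)$ for all $k$. So $c_g<c_h$, and $c_g\not\approx c_h$ by \eqref{eq-level1}.

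Let $M:=\R\langle c_g:g\in I\rangle$, which is a model of $T_0$. By Proposition~\ref{prop-independent}, each positive infinite $a\in M$ satisfies $a\approx c_h$ for a unique $h\in\Gamma$. For $g\in\Gamma$, we define
\[ t_g(a):=E\bigl(A(c_{gh})+A(a)-A(c_h)\bigr). \]
Choose $n\in\N$ with $g\leq\sigma^n$, so that $c_{gh}\leq\exp^{[n]}(c_h)$. By \eqref{eq-level1}, for some $k$ we have $|A(a)-A(c_h)|\leq1/\ell_k(c_h)\leq1/\ell_{k+n}(c_{gh})$. So $t_g(a)\approx c_{gh}$ by \eqref{eq-level2}. As $D(c_{gh},t_g(a))=D(c_h,a)$, we get $t_g(a)\in M$.

Write $c:=c_1$. Let $\cM$ be the expansion of the $T_0$-model $M$ by the constant $c$ and the restrictions of the maps $t_g$ to the half-lines $[\ell_k(c),+\infty)$, for $k\in\N$. Fix an $|M|^+$-saturated elementary extension $\mathcal N$ of $\cM$, with underlying set $N$. Let $X\subseteq N$ be the union of these half-lines. It is a union of orbits, on which the restrictions glue to maps that we still call $t_g$.

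\begin{lemma}\label{lem-action}
\leavevmode
\begin{enumerate}[\upshape a)]
\item The maps $t_g$ define an action of $\Gamma$ on $X$ by increasing bijections, and $t_{\sigma}=\exp$.
\item If $g>1$ and $a\in X$, then $t_g(a)>a$ and $t_g(a)\not\approx a$.
\item If $a\approx b$ in $X$, then $t_g(a)\approx t_g(b)$ and $D(t_g(a),t_g(b))=D(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $M$, all of this follows from the definition. The maps are increasing because the ordering of $\Gamma$ is left invariant, and b) holds because it is right invariant. In particular $\ell_n\leq t_g\leq\exp^{[n]}$ whenever $\sigma^{-n}\leq g\leq\sigma^n$. So a) and b) are expressed by sets of first-order sentences. The same is true of c). Indeed, in $M$, if $|\ell_k(a)-\ell_k(b)|\leq1$, then
\[ |A(t_g(a))-A(t_g(b))|\leq1/\ell_{k+1}(a)\leq1/\ell_{k+n+1}(t_g(a)) \]
by \eqref{eq-level1}, whence $|\ell_{k+n+2}(t_g(a))-\ell_{k+n+2}(t_g(b))|\leq1$ by \eqref{eq-level2}.
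\end{proof}

\subsection{O-minimality}

In this subsection, a \emph{subfield} is a set $K$ with $M\subseteq K\subseteq N$ and $|K|=|M|$ which is definably closed for $T_0$. An \emph{embedding} of $K$ is a $T_0$-elementary map $K\to N$ that fixes $M$ pointwise. We call $K$ \emph{invariant} if $K\cap X$ is stable under $\Gamma$. An embedding of such a $K$ is \emph{equivariant} if it commutes with $\Gamma$ on $K\cap X$. Embeddings preserve $X$, $\approx$ and $D$.

\begin{lemma}\label{lem-spread}
Let $K$ be a subfield, and let $Y\subseteq K\cap X$ be stable under $\Gamma$. Suppose that each element of $K\cap X$ lies in the level of an element of $Y$. Then $K$ is invariant, and each embedding $\varphi$ of $K$ that commutes with $\Gamma$ on $Y$ is equivariant.
\end{lemma}

\begin{proof}
Let $b\in K\cap X$ and choose $a\in Y$ with $a\approx b$. By Lemma~\ref{lem-action}c), $t_g(b)$ is the unique $w\approx t_g(a)$ with $D(t_g(a),w)=D(a,b)$. So $t_g(b)\in K$. Its image under $\varphi$ is the unique $w\approx t_g(\varphi(a))$ with $D(t_g(\varphi(a)),w)=D(\varphi(a),\varphi(b))$, which is $t_g(\varphi(b))$.
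\end{proof}

\begin{lemma}\label{lem-new-level}
Let $K$ be invariant, and let $z\in X$ lie in a level that does not meet $K$. Put $K^z:=K\langle t_g(z):g\in\Gamma\rangle$.
\begin{enumerate}[\upshape a)]
\item The subfield $K^z$ is invariant. Each of its positive infinite elements lies in the level of an element of $K$ or of some $t_g(z)$.
\item Each embedding $\varphi$ of $K\langle z\rangle$ that is equivariant on $K$ extends to an equivariant embedding of $K^z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-action}, the elements $z_g:=t_g(z)$ increase with $g$, and they lie in distinct levels, none of which meets $K$. Moreover $\exp^{[j]}(z_g)=z_{\sigma^jg}$. For $J\subseteq I$, put $K_J:=K\langle z_g:g\in J\rangle$, so $K^z=K_I$. By Corollary~\ref{cor-one-orbit} and induction on finite subsets of $J$, each positive infinite element of $K_J$ lies in the level of an element of
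\[ Y_J:=K\cup\{z_{\sigma^jg}:j\in\Z,\ g\in J\}. \]
With Lemma~\ref{lem-spread}, this proves a).

For b), put $z':=\varphi(z)$ and $z_g':=t_g(z')$. The subfield $\varphi(K)$ is invariant and does not meet the level of $z'$. So the $z'_g$ also increase with $g$ and lie in distinct levels, none of which meets $\varphi(K)$. For $a\in K\cap X$, we have
\[ a<z_g\iff t_g^{\inv}(a)<z\iff t_g^{\inv}(\varphi(a))<z'\iff\varphi(a)<z_g'. \]
For $a\in K\setminus X$, the two outer inequalities both hold.

We extend $\varphi$ to the fields $K_J$ by transfinite induction, starting with $J=\{1\}$, so that $\varphi(z_g)=z_g'$ for $g\in J$. Let $h\in I\setminus J$ and let $b\in K_J$ be positive infinite. Choose $a\in Y_J$ with $a\approx b$. Then $z_h\not\approx a$ and $z_h'\not\approx\varphi(a)$. Since levels are convex,
\[ b<z_h\iff a<z_h\iff\varphi(a)<z_h'\iff\varphi(b)<z_h'. \]
So $z_h'$ realises the image under $\varphi$ of the cut of $z_h$ over $K_J$. As $T_0$ is o-minimal, $\varphi$ extends to $K_{J\cup\{h\}}$ with $z_h\mapsto z_h'$. In the end $\varphi(z_g)=z_g'$ for all $g\in\Gamma$, and $\varphi$ is equivariant by Lemma~\ref{lem-spread}.
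\end{proof}

\begin{proposition}\label{prop-types}
Equivariant embeddings of invariant subfields are elementary for $\mathcal N$. If $K$ is invariant, then the type of an element of $N$ over $K$ is determined by its cut over $K$. In particular $\cM$ is o-minimal, and $K$ is definably closed in $\mathcal N$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an equivariant embedding of an invariant subfield $K$. Let $y\in N\setminus K$, and let $y'\in N$ realise the image of the cut of $y$. Such a $y'$ exists by saturation. Extend $\varphi$ to an embedding of $K\langle y\rangle$ with $y\mapsto y'$. If each element of $K\langle y\rangle\cap X$ lies in a level that meets $K$, then $K\langle y\rangle$ is invariant and $\varphi$ is equivariant by Lemma~\ref{lem-spread}. Otherwise, pick $z\in K\langle y\rangle\cap X$ whose level does not meet $K$. By exchange $K\langle z\rangle=K\langle y\rangle$, and Lemma~\ref{lem-new-level} extends $\varphi$ to an equivariant embedding of $K^z$.

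The inverse of an equivariant embedding is again one. So these maps form a back-and-forth system of partial isomorphisms of $\mathcal N$, and they are elementary. Taking for $\varphi$ the identity of $K$ shows that types over $K$ are determined by cuts. For $K=M$, compactness then shows that each definable subset of $M$ is a finite union of points and intervals. Finally, the cut over $K$ of an element of $N\setminus K$ has several realisations, so that element is not definable over $K$.
\end{proof}

\subsection{The group of germs}

\begin{proof}[Proof of Theorem~\ref{th-levels}]
The structure $\cM$ is o-minimal by Proposition~\ref{prop-types}. By Lemma~\ref{lem-action}, the map sending $g$ to the germ of $t_g$ is an embedding of ordered groups, and $t_{\sigma}=\exp$.

Let $f\in\cG_{\cM}$ and pick $z\in N$ with $z>M$. Then $f(z)>M$, and neither the level of $z$ nor that of $f(z)$ meets $M$. We have $f(z)\in M^z$ by Proposition~\ref{prop-types}. So by Lemma~\ref{lem-new-level}a) there is a $g\in\Gamma$ with $f(z)\approx t_g(z)$, and it is unique by Lemma~\ref{lem-action}b). By o-minimality, the relation $f(z)\approx t_g(z)$ means that $|\ell_k\circ f-\ell_k\circ t_g|\leq1$ for all large $k$. Hence it holds for every $z>M$. If $f_1,f_2$ correspond to $g_1,g_2$, then Lemma~\ref{lem-action}c) gives
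\[ f_1(f_2(z))\approx t_{g_1}(f_2(z))\approx t_{g_1g_2}(z). \]
So $f\mapsto g$ is a group morphism. It is non-decreasing because levels are convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-Cayley}]
Given an ordered group $G$, apply Theorem~\ref{th-levels} to the lexicographic product $\Gamma:=\Z\times G$, with $\sigma$ the positive generator of the first factor. If $f\in\cG_{\cM}$ corresponds to $g$ and $g<\sigma^n$, then $f<\exp^{[n]}$. So $\cM$ is exponentially bounded. The second assertion follows, since universal sentences pass to subgroups.
\end{proof}

\begin{remark}
Take $G$ non-Abelian in this proof. Then $\cM$ defines two germs that commute with $\exp$ but not with each other. By Proposition~\ref{prop-laws}, this happens in no o-minimal expansion of the real field. So the commutativity of centralisers of germs is a first-order property, involving only the ordering and three unary functions, which separates the real o-minimal structures from general o-minimal fields.
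\end{remark}

\end{document}
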